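# A short proof of the thick-thin decomposition of $J$-holomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groman showed that the domain of a $J$-holomorphic curve, of any genus and with or without Lagrangian boundary, splits into necks on which the energy density decays exponentially and stable thick pieces with controlled geometry. We give a short proof. One greedy selection replaces the energy measure by a finite set of points. The necks are drawn around these points and are disjoint by construction. The thick estimates reduce to one diameter bound, which we prove by counting holes.

## 1. The theorem

Let $(M,\omega)$ be a symplectic manifold, $J$ a tame almost complex structure, $g_J$ the associated metric, and $L$ a Lagrangian submanifold, possibly empty. Let $\mathcal F$ be a family of non-constant $J$-holomorphic maps $u:(\Sigma,\partial\Sigma)\to(M,L)$ with compact connected domains.

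If $\Sigma$ is closed, put $S=\Sigma$ and $\sigma=\mathrm{id}$. Otherwise let $S$ be the complex double and $\sigma$ its conjugation. Let $\mu$ be the $\sigma$-invariant measure on $S$ that equals $u^*\omega$ on $\Sigma$. A set $I\subset S$ is *clean* if $\sigma I=I$ or $\sigma I\cap I=\emptyset$.

Let $h$ be a conformal metric of constant curvature on $S$, and let $\varphi$ be the density of $\mu$ with respect to $h$. A *neck* is one of the following:

- a geodesic annulus $\{R_1<d(\cdot,z)<R_2\}$, with $0<R_1<R_2<\operatorname{inj}(z)$;
- a geodesic cylinder, that is, the open region between two equidistant curves in a tubular neighbourhood of a simple closed geodesic.

A neck has conformal coordinates $(t,\theta)\in(0,\Lambda)\times\mathbb R/2\pi\mathbb Z$, in which $h=f(t)^2(dt^2+d\theta^2)$. The density of $\mu$ in these coordinates is $\varphi f^2$. Write $D=\min(t,\Lambda-t)$.

A *bubble decomposition* is a finite set of necks with disjoint closures. It is *invariant* if $\sigma$ permutes the necks, which are then clean. The *thick components* $\Sigma_v$ are the components of the complement of the necks. Let $g_v,n_v,\mu_v,d_v$ be the genus, number of boundary circles, mass and intrinsic diameter of $\Sigma_v$. Put $h_v=k_v^2h$, where $k_v=2(g_v+1)/d_v$.

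Following [G, Definition 1.2], the decomposition is *adapted with constants $a,b,\delta$* if:

- **(A1)** $\varphi f^2\le ae^{-bD}$ on every neck.
- **(A2)** On $\Sigma_v$, the density of $\mu$ with respect to $h_v$ is at most $ae^{b(\mu_v+n_v)}$.
- **(A3)** In the metric $h_v$, the injectivity radius of $\Sigma_v$, the lengths of its boundary circles, and the distances between distinct boundary circles all exceed $ae^{-b(\mu_v+n_v)}$.
- **(A4)** For every $v$, either $\mu_v\ge\delta$ or $2g_v+n_v\ge3$.

As in [G], the injectivity radius at $x\in\Sigma_v$ is the supremum of those $R$ for which all geodesics from $x$ of length $\min(R,d(x,\partial\Sigma_v))$ are minimizing.

We make two assumptions.

**(H1)** $M$ and $L$ are complete, the curvature of $M$ and the second fundamental form of $L$ are bounded, and $\operatorname{inj}M>0$.

**(H2)** The two standard local estimates hold, with constants uniform over $\mathcal F$.

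- *Gradient inequality.* Let $U\subset S$ be a conformal disc with $U\cap\partial\Sigma$ connected or empty, and with conformal radius $R$ at $x\in U$. If $\mu(U)<\delta_1$, then $\varphi(x)\le c_1\mu(U)/R^2$.
- *Cylinder inequality.* Let $I$ be a clean annulus of modulus $\Lambda$ with $\mu(I)<\delta_2$, and put $I_t=\{D>t\}$. Then $\mu(I_t)\le e^{-c_3t}\mu(I)$ for $c_2<t<\Lambda/2$.

**Theorem.** *Assume (H1) and (H2). For every sufficiently small $b>0$ there are $a,\delta>0$, depending only on $\mathcal F$ and $b$, with the following property. For every curve in $\mathcal F$, the surface $S$ has an invariant conformal metric of constant curvature and an invariant bubble decomposition that is adapted with constants $a,b,\delta$. Moreover, (A2) and (A3) hold with $\mu_v$ deleted from the exponents.*

### Relation to earlier work

This gives Theorems 1.6, 1.11 and 1.14 of Groman [G], which cover the closed, bordered and non-compact cases. Each of them assumes (H1). In each, Groman quotes (H2) from [GS, Theorem 2.8], and we use the same input.

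Precisely, (H2) holds when $M$ and $L$ are compact [MS, Chapter 4]. By [GS, Theorem 2.8] it also holds in every *bounded setting*, which means (H1) together with one of the following:

- $L=\emptyset$ and $J$ is $C^2$-bounded.
- The curvature and second fundamental form are $C^2$-bounded, and $J$ is $C^3$-bounded and compatible with $\omega$ along $L$. In addition, either $L$ is Lipschitz, or the components of $L$ and the geodesic boundaries $\partial\Sigma$ (in the normalized constant curvature metrics) are uniformly Lipschitz.

Here $Y\subset X$ is *Lipschitz* if $d_X\ge\kappa\min(1,d_Y)$ on $Y$ for some $\kappa>0$. In the second case we have stated the hypotheses of the final version of [GS]. The preprint [G] quotes that result with $C^2$ bounds on $J$ and without compatibility along $L$. This difference concerns only the quoted input and affects both proofs equally.

To my knowledge, [G] contains the only previous proof. Swaminathan [Sw] proves an analogous statement for closed curves of genus zero.

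Groman considers all long necks of small energy. He analyses how they intersect, constructs an equivalence relation on them, and finds a neck of maximal modulus in each class. He then proves disjointness and stability, and estimates the thick components according to their topological type.

**What is new** is a direct construction. It needs no intersection analysis, equivalence relation or extremal necks, and it reduces (A2) and (A3) to a single diameter bound. It also gives slightly more. The exponent $b$ can be arbitrarily small, so the same $b$ does serve in (A1)–(A3). The term $\mu_v$ can be dropped, because each marked point is cut out in a small disc and so $n_v$ already accounts for the energy. Our necks need not be long, and the definition does not require this.

The tools are classical. Marking points where energy concentrates goes back to Gromov [Gr] and is also used in [Sw]. The greedy selection is standard in blow-up analysis [DHR]. Merging discs is familiar from Cartan's lemma and from the vortex ball construction [Je, Sa]. Lemma 1 is in the spirit of Hersch's balancing argument [H]. No result of [G] is used.

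## 2. Preliminaries

### The metric

In genus at least two, take $h$ hyperbolic. In genus one, take $h$ flat of area one. These metrics are unique, hence invariant. In genus zero, use the following metric.

**Lemma 1.** *If $S$ is a sphere, it has an invariant conformal metric of curvature one for which the set $X$ of maximum points of $\varphi$ lies in no open hemisphere.*

*Proof.* Identify $S$ with the unit sphere $(S^2,h_0)$ so that $\sigma$ is the identity or a reflection, with fixed subspace $V\subset\mathbb R^3$. The invariant conformal metrics of curvature one, and the corresponding densities, are
$$h_w=\big(\sqrt{1+|w|^2}-w\cdot x\big)^{-2}h_0,\qquad \varphi_w=\big(\sqrt{1+|w|^2}-w\cdot x\big)^{2}\varphi_0\qquad(w\in V).$$
Since $\varphi_0$ is positive at two distinct points, $\max\varphi_w\to\infty$ as $|w|\to\infty$. So some metric in this family minimizes $\max\varphi_w$. Choose the identification so that it is $h_0$.

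Suppose $w\cdot x>0$ on $X$ for some $w\in\mathbb R^3$. As $X$ is invariant, the same holds for $w+\sigma w\in V$. A small positive multiple of this vector lowers the maximum, a contradiction. ∎

Put $\rho=\frac1{100}\min(1,\operatorname{inj})$. This function is $\frac1{100}$-Lipschitz. The disc $B(x,30\rho(x))$ is convex and isometric to a disc in the simply connected model surface.

### Collars

If $h$ is hyperbolic, the *collars* are the standard collars of the closed geodesics of length $\ell\le2\operatorname{arsinh}1$. We use the collar theorem [B, Theorems 4.1.1 and 4.1.6]. It says that the collars are disjoint embedded cylinders $\{|\xi|\le w\}$, where $\sinh w\,\sinh(\ell/2)=1$, with metric $d\xi^2+f^2d\theta^2$ and $f=\frac{\ell}{2\pi}\cosh\xi$. On them $\sinh(\operatorname{inj})=\sinh(\ell/2)\cosh\xi\le\sqrt2$, and off them $\operatorname{inj}>\operatorname{arsinh}1$.

If $h$ is flat with systole $\ell<1$, the shortest closed geodesics are parallel, because the area is one. We then regard the whole torus as one collar, with $f=\ell/2\pi$ and $t$ running over a circle. In all other cases there are no collars.

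On a collar these formulas give $2f\le\min(1,\operatorname{inj})\le\pi f$. Hence
$$30\rho\le f\le50\rho\ \text{ on collars},\qquad \rho\ge\tfrac1{200}\ \text{ off their interiors}.\tag{1}$$
The involution permutes the collars and their circles $t=\text{const}$. A *band* is the part of a collar over an interval of $t$, and its *length* is the length of that interval.

On a geodesic annulus, $f$ equals $\sin\xi$, $\xi$ or $\sinh\xi$, where $\xi$ is the distance to the centre. Our hyperbolic annuli will have $\xi<1$. So on all collars and necks, $|(\log f)'(t)|=|df/d\xi|\le2$. Consequently,
$$\text{a path from $x$ on which $t$ changes by $\eta\le1$ has length at least }\eta f(x)/8.\tag{2}$$

### The energy

There is $c\in(0,1)$, depending only on $\mathcal F$, such that:

- **(E1)** $\mu(B(x,R))\ge c\min(1,R^2\varphi(x))$ whenever $R\le\rho(x)$.
- **(E2)** If $I$ is a clean annulus with $\mu(I)\le c$, then $\mu(I_t)\le c^{-1}e^{-ct}\mu(I)$ for all $t\ge0$.
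- **(E3)** $S$ has diameter at least $c$ in the pseudometric $\varphi h$.

The disc in (E1) has conformal radius at least $R/2$. Its intersection with $\partial\Sigma$ is connected or empty, because the unique shortest geodesic between two fixed points of $\sigma$ is fixed. So (E1) and (E2) follow from (H2).

For (E3), note that $\varphi h=u^*g_J$ on $\Sigma$. Assumption (H1) implies $\operatorname{inj}L>0$ [GS, Lemma 2.12], and geodesics of $L$ have bounded acceleration in $M$. So there is $R<\frac12\min(\operatorname{inj}M,\operatorname{inj}L)$ such that the ends of every $L$-geodesic of length $R$ are more than $R/2$ apart in $M$.

Suppose $\operatorname{diam}u(\Sigma)\le R/2$. Each boundary loop then stays in an $L$-ball of radius $R$ about one of its points, and bounds a disc there. These discs and $u(\Sigma)$ lie in an $M$-ball of radius $2R$, on which $\omega$ is exact. Stokes' theorem gives $\int u^*\omega=0$, although $u$ is non-constant. This proves (E3).

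### Constants

Fix $0<b\le c$. Choose an integer $N\ge100$ so large that
$$K=N^3,\qquad \beta=\frac{\log K}{N}$$
satisfy $8\beta\le b$. Note that $K\ge100N^2$ and $\beta\ge12/N$. The letter $C$ denotes constants depending only on $c$ and $N$. A small number $\varepsilon\in(0,1)$ is chosen last, and $C$ never depends on it.

## 3. Reduction to a finite set of points

Put $r(x)=\sqrt{\varepsilon/\varphi(x)}\in(0,\infty]$. Start with $P=\emptyset$, and call $x$ a *candidate* if $r(x)\le\min(\rho(x),d(x,P))$. The candidates form a compact set. While this set is non-empty, choose a candidate $p$ minimizing $r$, and add $p$ and $\sigma p$ to $P$.

The chosen values of $r$ are positive and non-decreasing. So the process stops, with a finite invariant set $P$ satisfying
$$r(p)\le\rho(p),\qquad d(p,q)\ge r(p)\qquad(p,q\in P,\ q\ne p,\sigma p).\tag{3}$$
Define the *local scale*
$$\tau(x)=\min\Big(\rho(x),\ \min_{p\in P}\max\big(d(x,p),r(p)\big)\Big).$$
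If $r(x)\le\rho(x)$, then $x$ was initially a candidate. It ceased to be one when a point $p$ with $r(p)\le r(x)$ and $d(x,p)<r(x)$ was added. Thus $\tau\le r$ everywhere, that is,
$$\varphi\le\varepsilon/\tau^2.\tag{4}$$

**Lemma 2.** *Let $I$ be a clean neck, or a flat collar cut open along an invariant circle $t=\mathrm{const}$. Suppose $f\le16N\tau$ on $I$. If $\varepsilon$ is small, then $\varphi f^2\le C\varepsilon e^{-cD}$ on $I$.*

*Proof.* By (4), $\varphi f^2\le C\varepsilon$, which settles the case $D<1$.

Put $m(t)=\mu(I_t)$ and define $T$ by $e^{-cT}=c/2$. Whenever $m(t)\le c$, (E2) gives $m(t+T)\le m(t)/2$, and therefore
$$m(t)\le2\mu(I_t\setminus I_{t+T})\le C\varepsilon<c.$$
So the continuous function $m$, which vanishes for large $t$, never takes the value $c$. Hence $m(0)\le C\varepsilon$, and (E2) gives $m(t)\le C\varepsilon e^{-ct}$.

If $D(x)\ge1$, the disc about $x$ of radius $f(x)/16N\le\rho(x)$ lies in $I_{D(x)-1}$, by (2). Its mass is less than $c$, so (E1) gives $\varphi f^2\le Cm(D-1)$ at $x$. ∎

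For small $\varepsilon$, it follows that **$P\ne\emptyset$ if $S$ is a sphere or a torus**. Indeed, suppose $P=\emptyset$, so that $\tau=\rho$. If there is no collar, then $h$ has bounded diameter and $\varphi\le C\varepsilon$. If the torus is a collar, cut it along the circle through a fixed point of $\sigma$ and apply Lemma 2. Either way $\varphi h$ has diameter at most $C\sqrt\varepsilon$, contradicting (E3).

What remains is a geometric statement. Write $\tau_v=\min_{\Sigma_v}\tau$.

**Proposition 3.** *There is an invariant bubble decomposition such that:*

- **(P1)** *$f\le16N\tau$ on every neck.*
- **(P2)** *Each $\Sigma_v$ has $2g_v+n_v\ge3$ or contains $B(p,r(p)/K^2)$ for some $p\in P$.*
- **(P3)** *The lengths of the boundary circles of $\Sigma_v$, and their mutual distances, are at least $\tau_v/C$.*
- **(P4)** *$d_v\le C(g_v+1)e^{4\beta n_v}\tau_v$.*

*Proof of the Theorem.* By (P4), $k_v\tau_v\ge C^{-1}e^{-bn_v/2}$. So by (4), the density in (A2) is $\varphi/k_v^2\le C\varepsilon e^{bn_v}$. By (P3) and $\operatorname{inj}\ge\tau$, all quantities in (A3) are at least $C^{-1}e^{-bn_v}$. By (P1) and Lemma 2, $\varphi f^2\le C\varepsilon e^{-bD}$ on the necks.

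Let $C$ be the largest of these constants. Take $a=1/(2C)$ and then $\varepsilon\le a/C$. This gives (A1)–(A3), without $\mu_v$. Finally, (P2) and (E1) give (A4) with $\delta=c\varepsilon/K^4$. ∎

Sections 4–6 prove Proposition 3.

## 4. The necks

### Discs

A *level* is an integer power $s$ of $K$. Link two points of $P$ if their distance is at most $40Ns$, and call the connected components the *islands* of level $s$. An island $G$ is *sparse* if:

- **(S1)** it is covered by at most $N$ closed discs of radius $s$ centred at points of $G$;
- **(S2)** some $p\in G$ satisfies $r(p)/K^2<s\le\rho(p)/K$.

We will cut around every sparse island. Passing a level without a cut will then cost $N$ holes, while changing the scale only by the factor $K=N^3$. This is the source of the small exponent $\beta$.

Only finitely many levels have sparse islands. A sparse island has diameter at most $40N^2s$, so the following construction takes place within $B(p,Ks)\subset B(p,\rho(p))$.

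Choose the covers in (S1) so that $\sigma$ carries the cover of $G$ to that of $\sigma G$. When $\sigma G=G$, do this by adding mirror images, which leaves at most $2N$ discs. Enlarge the radii to $4s$. Replace each connected component of the union by the smallest closed disc containing it, and repeat until the discs are disjoint. Call the resulting discs *$s$-discs*.

The procedure commutes with $\sigma$, since smallest enclosing discs are unique. It does not increase the sum of the radii, since two intersecting discs lie in a disc whose radius is the sum of theirs. We obtain:

- **(D1)** The $s$-discs are disjoint. Each has radius in $[4s,8Ns]$ and meets exactly one island. Its boundary is at distance at least $3s$ from $P$.
- **(D2)** On an $s$-disc, $\rho\ge Ks/2$ and $\tau\le K^2s$.
- **(D3)** A disc of lower level lies inside or outside any given $s$-disc, at distance at least $2s$ from its boundary.

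For (D1), each $\bar B(q,3s)$ with $q\in G$ lies in one of the discs built from $G$. These discs lie within $16Ns$ of $G$, whereas distinct islands are more than $40Ns$ apart. Property (D2) follows from (S2), since the disc lies in $B(p,Ks)$. For (D3), a disc of lower level meets $P$ and has diameter at most $16Ns/K\le s$.

### Annuli

A *cluster* is the intersection $Q$ of $P$ with an $s$-disc. The same cluster may occur at several levels. Let $s_Q^-$ and $s_Q^+$ be the lowest and highest of them, and let $\Delta_Q^-$ and $\Delta_Q^+$ be the corresponding discs. Write $\Delta_Q^-=\bar B(z_Q,R_Q+2s_Q^-)$, and set
$$U_Q=\bar B(z_Q,R_Q),\qquad H_Q=B(z_Q,R_Q+s_Q^+),\qquad A_Q=H_Q\setminus U_Q.$$
The annuli $A_Q$ are our first family of necks.

**Lemma 4.**

(a) *If $q\in Q$, then $\bar B(q,s_Q^-)\subset U_Q$ and $B(q,s_Q^+)\subset H_Q$.*

(b) *The open $s_Q^+$-neighbourhood of $H_Q$ lies in $\Delta_Q^+$.*

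(c) *Two clusters are disjoint or nested. If $Q\cap Q'=\emptyset$, then $\Delta_Q^+\cap\Delta_{Q'}^+=\emptyset$. If $Q\subsetneq Q'$, then $s_Q^+<s_{Q'}^-$ and $\Delta_Q^+\subset U_{Q'}$.*

*Proof.* (a) By (D1), $d(q,z_Q)\le R_Q-s_Q^-$.

(b) This is clear if $s_Q^+=s_Q^-$. Otherwise $2R_Q\le16Ns_Q^-\le s_Q^+$. For $q\in Q$, the neighbourhood then lies in $B(q,3s_Q^+)\subset\Delta_Q^+$.

(c) By (D1) and (D3), two distinct discs that meet have different levels, and the lower one lies inside the higher one. This proves the first two claims. For the last, apply it to $\Delta_Q^+$ and $\Delta_{Q'}^-$. The lower disc must be $\Delta_Q^+$, and the margin in (D3) places it in $U_{Q'}$. ∎

In particular, the $A_Q$ have disjoint closures.

To check (P1), let $x\in A_Q$ and $\xi=d(x,z_Q)$. Then $f(x)\le2\xi$ and $\xi\le9Ns_Q^+$. We have
$$d(x,Q)\ge\xi-R_Q+s_Q^-\ge\frac{\xi}{8N},\qquad d(x,P\setminus Q)\ge3s_Q^+\ge\frac{\xi}{3N},\qquad\rho(x)\ge\xi.$$
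Hence $\tau(x)\ge\xi/8N\ge f(x)/16N$.

### Cylinders

In each collar, delete from the range of $t$ its endpoints, if any, and the values $t(p)$ for the points $p\in P$ in that collar. For each remaining interval $(t_1,t_2)$ of length greater than $3/N$, take the neck
$$\{t_1+1/N<t<t_2-1/N\}.$$
These *cylinders* have disjoint closures. On their closures, (2) and (1) give
$$d(\cdot,P)\ge f/8N\ge3\rho/N.\tag{5}$$
Together with (1), this proves (P1) for the cylinders.

On an $s$-disc, on the other hand, $d(\cdot,P)\le16Ns\le32N\rho/K<\rho/N$. So the closed cylinders miss all the discs. The annuli and cylinders therefore form a bubble decomposition, and it is invariant by construction.

## 5. The thick components

By Lemma 4, each $\Sigma_v$ is obtained from a surface $Y$ by removing the maximal discs $H_{Q'}$ contained in $Y$. We call these discs the *holes* of $\Sigma_v$. The surface $Y$ is either a disc $U_Q$ or a component $W$ of the complement of the cylinders.

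### Proof of (P2)

Let $p\in P$, and let $s$ be the level in $(r(p)/K^2,r(p)/K]$. By (3), at this level and below, the islands of $p$ and $\sigma p$ are contained in $\{p,\sigma p\}$. They are sparse at level $s$ and at no lower level. So $p$ lies in a minimal cluster $Q\subset\{p,\sigma p\}$ with $s_Q^-=s$. The thick component containing $p$ is then the whole disc $U_Q$, which contains $B(p,s)$. We call such a component a *leaf*. Leaves satisfy (P2).

If $\Sigma_v$ is not a leaf, its holes cover $P\cap Y$. If $Y=U_Q$, each hole contains a proper subset of $Q$. So there are at least two holes, and $n_v\ge3$.

Now let $Y=W$. There is nothing to prove if $\chi(W)<0$, and $W$ is not a disc because the cylinders are non-contractible. If $W$ is an annulus, its boundary circles are homotopic, so it is the band between two consecutive cylinders in a collar. Such a band meets $P$, as does the whole torus. In both cases $\Sigma_v$ has a hole, so $2g_v+n_v\ge3$.

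The only remaining case is that $W=S$ is a sphere and $\Sigma_v$ has at most two holes. We treat it in Section 6.

### Proof of (P3)

The circles $\partial U_Q$ and $\partial H_Q$ have radius at least $s$, where $s=s_Q^-$ and $s=s_Q^+$ respectively. On them $\tau\le K^2s$, by (D2). An end of a cylinder has length $2\pi f\ge\tau$. This bounds the lengths.

Now take two boundary circles of $\Sigma_v$. If one of them bounds a hole $H_Q$, they are at least $s_Q^+$ apart, by Lemma 4(b),(c). Otherwise both are ends of cylinders, and they are at least $f/8N\ge\tau_v/C$ apart, by (2).

### Proof of (P4)

For $x\in\Sigma_v$, put $\lambda(x)=s_Q^-$ if $Y=U_Q$, and $\lambda(x)=\rho(x)/N$ if $Y=W$. In both cases $\lambda(x)\le\rho(x)/2$.

Every point of $P$ at distance less than $\lambda(x)$ from $x$ lies in $Y$. Otherwise a shortest path to it would cross $\partial Y$ too close to $P$, contradicting (D1) or (5).

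The next lemma is the main step.

**Lemma 5.** *For $x\in\Sigma_v$, we have $\lambda(x)\le K^2e^{\beta n_v}\tau(x)$.*

*Proof.* Since $e^{\beta n_v}=K^{n_v/N}$, it suffices to show that at most $n_v/N$ levels $s$ satisfy
$$\tau(x)<s\le\lambda(x)/K.$$
Suppose there is such a level. Then $\tau(x)<\rho(x)$, so we can fix $p\in P$ with $d(x,p)\le\tau(x)$ and $r(p)\le\tau(x)$. For each such $s$, let $G$ be the island of $p$ at level $s$. It satisfies (S2), because $\rho(p)\ge\rho(x)/2\ge\lambda(x)$.

*The island $G$ is not sparse.* Otherwise $p$ lies in a cluster $Q'$ with $s_{Q'}^-\le s\le s_{Q'}^+$, and $x\in H_{Q'}$ by Lemma 4(a). As $x$ lies in no neck, $x\in U_{Q'}$. So $Y=U_Q$ with $Q\subset Q'$. Then $\lambda(x)=s_Q^-\le s_{Q'}^-\le s$, a contradiction.

Thus (S1) fails. We can therefore choose $q_0=p,q_1,\dots,q_N$ in $G$, pairwise more than $s$ apart, each within $(40N+1)s$ of an earlier one. Indeed, at each step the closed discs of radius $s$ about the earlier points fail to cover $G$, so some link joins a covered point to an uncovered one. All the $q_i$ lie within $41N^2s<Ks/2$ of both $p$ and $x$. Hence they lie in $Y$. In particular $\Sigma_v$ is not a leaf, so each $q_i$ lies in a hole $H_{Q'}$.

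*This hole has diameter less than $s/2$.* Since $x\notin H_{Q'}$, Lemma 4(a) gives $s_{Q'}^+\le d(x,q_i)<Ks$. Also $s_{Q'}^+\ne s$, because $G$ is not sparse. So $s_{Q'}^+\le s/K$, and the diameter is at most $16Ns/K<s/2$.

The points $q_1,\dots,q_N$ are more than $s$ from one another and from $p$. The points chosen at lower levels are within $s/2$ of $p$. So, as $s$ varies, all these points lie in distinct holes. Each level contributes $N$ holes, and there are at most $n_v$ holes in total. ∎

**Lemma 6.** *For $x\in\Sigma_v$, the intrinsic diameter of $Y$ is at most $C(g_v+n_v+1)e^{2\beta n_v}\lambda(x)$.*

*Proof.* If $Y=U_Q$, the diameter is at most $16Ns_Q^-$. So let $Y=W$.

Every open band of length $6/N$ in $W$ contains an entire hole. Indeed, its middle part of length $4/N$ contains some $p\in P$, since otherwise its central circle would lie in a cylinder. By (D1) and (D2), the hole containing $p$ has diameter at most $32N\rho(p)/K<f(p)/8N$. By (2), it stays in the band.

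So every band in $W$ has length at most $6(n_v+1)/N$. Since $|(\log f)'|\le2$, both $f$ and $\rho$ vary on such a band by a factor of at most $Ce^{\beta n_v}$. If $W$ lies in a collar, we conclude that
$$\operatorname{diam}W\le C(n_v+1)\max_Wf\le C(n_v+1)e^{\beta n_v}\rho(x).$$

Otherwise every maximal band in $W$ reaches an end of its collar. Then (1) gives $\rho_0:=\min_W\rho\ge C^{-1}e^{-\beta n_v}$.

The area of $W$ is at most $C(g_v+n_v+1)$. This is clear for the sphere and torus. In the hyperbolic case it follows from Gauss–Bonnet, since each boundary circle has total geodesic curvature of absolute value $2\pi|(\log f)'|\le4\pi$.

Every intrinsic ball of radius $\rho_0$ in $W$ has area at least $\rho_0^2/C$. This is because $\operatorname{inj}\ge100\rho_0$ on $W$, and $W$ contains a band of length $1/N$ along each boundary circle. Packing such balls along a shortest path gives
$$\operatorname{diam}W\le C(g_v+n_v+1)/\rho_0\le C(g_v+n_v+1)e^{2\beta n_v}\rho(x).\qquad∎$$

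A shortest path in $Y$ between two points of $\Sigma_v$ crosses each hole in at most one chord. Replace each chord by the shorter boundary arc, which is at most twice as long. This shows $d_v\le2\operatorname{diam}Y$. Now apply Lemmas 5 and 6 at a point where $\tau=\tau_v$. Since $n_v+1\le Ce^{\beta n_v}$, we obtain (P4).

## 6. The remaining case on the sphere

Suppose $S$ is a sphere and $P$ is the union of at most two maximal clusters $Q_j$. We absorb the outermost thick component into a single neck. Abbreviate $z_j=z_{Q_j}$ and $s_j=s_{Q_j}^-$.

Here $\rho=\frac1{100}$. Put $r_0=\min_Sr$, so that $r_0\le\rho$ by (3). No maximum point of $\varphi$ is still a candidate, so each lies within $r_0$ of $P$. The set $X$ of Lemma 1 is therefore covered by the caps $\bar B(z_j,\alpha_j)$, where $\alpha_j=R_{Q_j}+r_0$. By (D1) and (S2), $\alpha_j\le\frac1{50}$ and $\alpha_j\le Cs_j$.

These caps lie in no common open hemisphere. So there are exactly two of them, and $d(z_1,-z_2)\le\alpha_1+\alpha_2$. Let $o_1$ divide the short arc from $z_1$ to $-z_2$ in the ratio $\alpha_1:\alpha_2$, and put $o_2=-o_1$. Then $d(o_j,z_j)\le\alpha_j$, so $U_{Q_j}\subset\bar B(o_j,2\alpha_j)$.

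Put $Y_j=\bar B(o_j,3\alpha_j)$. Replace $A_{Q_1}$ and $A_{Q_2}$ by the single geodesic annulus
$$A=S\setminus(Y_1\cup Y_2).$$
The construction is symmetric in the two clusters, so $\sigma A=A$. On $A$ we have
$$d(\cdot,P)\ge\tfrac13\min_jd(\cdot,o_j)\ge f/3,\qquad\rho\ge f/100,$$
which gives (P1).

The outermost component has disappeared. The only other change is that two thick components grow, with $U_{Q_j}$ replaced by $Y_j$. This preserves (P2) and (P3). On $Y_j\setminus U_{Q_j}$ we have $\tau\ge s_j$, by Lemma 4(a). So the conclusion of Lemma 5 holds on the enlarged component, with $\lambda=s_j$. Since $\operatorname{diam}Y_j\le6\alpha_j\le Cs_j$, (P4) follows as before.

This completes the proof of Proposition 3, and of the Theorem. ∎
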